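\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gau}{Gau}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
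\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\GM}{\mathcal{GM}}
\newcommand{\GR}{\mathcal{GR}}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fy}{\mathfrak y}
\newcommand{\fz}{\mathfrak z}
\newcommand{\inn}{\mathfrak{inn}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Automorphisms of transitive Courant algebroids]{Automorphisms of transitive Courant algebroids and the stratified moduli space of generalized metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the automorphisms of any transitive Courant algebroid over a compact manifold form a strong ILH Lie group and a tame Fr\'echet Lie group, and that so do the exact automorphisms. This extends a theorem of Rubio and Tipler and proves a conjecture of Cort\'es and Pilatus. The action on generalized metrics is proper and has slices, and its orbit types stratify the moduli space. Finally, we show that these results fail for regular Courant algebroids of every positive corank.
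\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper deals with the symmetries of a transitive Courant algebroid and with their action on generalized metrics. Throughout, the base $M$ is a compact connected manifold without boundary, of dimension $n\geq1$.

A Courant algebroid \cite{LWX} is a vector bundle $E$ with a pairing, a bracket and an anchor $\pi:E\to TM$. It is transitive when the anchor is onto, and it then has the form $TM+\cG+T^*M$ for a bundle $\cG$ of quadratic Lie algebras \cite{CSX}. The exact case $\cG=0$ is the usual setting of generalized geometry, and the case $\cG=\ad P$ is that of heterotic supergravity \cite{GF,BH}. Moduli problems in these geometries call for a differentiable structure on the automorphism group $\Aut(E)$.

Rubio and Tipler \cite{RT} proved that $\Aut(E)$ is a strong ILH Lie group when $E$ is exact or odd exact, that is, when $\cG$ has rank at most one. They deduced a slice theorem and a stratification of the moduli space of generalized metrics, and expected the same results for $\cG=\ad P$ with compact structure group. Recently, Heck \cite{He} obtained a tame Fr\'echet Lie group structure in the exact case. Cort\'es and Pilatus \cite{CP} extended it to $\cG$-flat algebroids, for which $\cG$ is trivial and abelian and the curvature vanishes. They conjectured that, for every transitive Courant algebroid, the automorphisms and the exact automorphisms form tame Lie groups acting smoothly and tamely on sections. Our first result proves this conjecture, together with its ILH counterpart.

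\begin{theorem}\label{thm:group}
Let $E$ be a transitive Courant algebroid over $M$. With the $C^\infty$ topology, $\Aut(E)$ is a strong ILH Lie group and a tame Fr\'echet Lie group. Its Lie algebra consists of the derivations of $E$, and its action on $\Gamma(E)$ is smooth tame. The exact automorphisms form a Lie subgroup in both senses, whose Lie algebra consists of the inner derivations.
\end{theorem}

Nothing is assumed about the fibre of $\cG$, its signature or its holonomy. For general $\cG$, automorphisms are the solutions of a coupled nonlinear system \cite{Co}. Instead of applying an implicit function theorem to this system, we write down a chart. Small diffeomorphisms lift to automorphisms by means of a nonlinear differential operator of order one, and small automorphisms covering the identity are parametrized by their logarithms.

A generalized metric on $E$ is a maximal positive definite subbundle. Let $\GM$ be the space of generalized metrics, on which $\Aut(E)$ acts by pullback, and let $\Isom(V)$ be the stabilizer of $V\in\GM$.

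\begin{theorem}\label{thm:strat}
For transitive $E$, the moduli space $\GR=\GM/\Aut(E)$ is Hausdorff. It is stratified by countably many tame Fr\'echet manifolds $\GR_{(G)}$, one for each conjugacy class $(G)$ of isometry groups. The closure of $\GR_{(G)}$ is the union of the strata $\GR_{(K)}$ such that $G$ is conjugate to a subgroup of $K$.
\end{theorem}

The model for this result is Bourguignon's stratification of the space of Riemannian structures \cite{Bou}. It rests on the following slice theorem.

\begin{theorem}\label{thm:slice}
For transitive $E$, the action of $\Aut(E)$ on $\GM$ is proper. For each $V\in\GM$, the group $K=\Isom(V)$ is a compact Lie group, and there is a strong ILH submanifold $\cS\subset\GM$ through $V$ such that:
\begin{enumerate}
\item[a)] $\cS$ is invariant under $K$;
\item[b)] an automorphism $F$ with $F^*\cS\cap\cS\neq\emptyset$ belongs to $K$;
\item[c)] the map $F\mapsto F^*V$ has a section $\chi$ over a neighbourhood $\cU$ of $V$ in its orbit, such that $(V_1,V_2)\mapsto\chi(V_1)^*V_2$ is a tame diffeomorphism from $\cU\times\cS$ onto an open subset of $\GM$.
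\end{enumerate}
\end{theorem}

Theorems \ref{thm:strat} and \ref{thm:slice} also hold for the admissible metrics of heterotic geometry, provided that the fibre of $\cG$ has a compact automorphism group.

Theorem \ref{thm:slice} goes back to Ebin \cite{Eb}. Even in the exact case it says more than \cite[Thm.~1.3]{RT}, where the slice is not shown to be a strong ILH submanifold and the map in c) is a homeomorphism onto its image. A weighted version of the exact case is due to Lee \cite{Lee}, and a slice for metrics and connections under the automorphisms of a principal bundle is built in \cite{BMS}. Our slice is linear in a chart, as in Isenberg and Marsden \cite{IM}. We obtain it from the Nash--Moser theorem, following the approach of Subramaniam \cite{Sub} and of Diez and Rudolph \cite{DR}. The general stratification theorem of \cite{DR} assumes an approximation property, which in our setting is supplied by Proposition \ref{prop:dense}.

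One would like to drop transitivity altogether. Part of Theorem \ref{thm:group} does survive (Theorem \ref{thm:ILH}). For any Courant algebroid, the automorphisms covering the identity form a strong ILH Lie group. If the anchor has constant rank, the derivations tangent to its image integrate to a strong ILH Lie group structure on $\Aut(E)$, with a possibly finer topology. The full statements, however, already fail in corank one.

\begin{theorem}\label{thm:counter}
For each $r\geq1$ there are Courant algebroids $E$ and $E'$ over the torus of dimension $r+1$, with anchors of constant corank $r$, such that:
\begin{enumerate}
\item[a)] $\Aut(E)$ is not locally connected in the $C^\infty$ topology, and hence is not a Lie group in this topology;
\item[b)] the moduli space of generalized metrics on $E'$ is not Hausdorff, and some generalized metric on $E'$ has no slice.
\end{enumerate}
\end{theorem}

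For Poisson diffeomorphisms, a failure of local path-connectedness was found by M\u arcu\c t \cite{Mar}. Our examples come from small divisors. We do not decide whether, for every Courant algebroid, some finer topology makes $\Aut(E)$ a Lie group whose Lie algebra contains all derivations.

The paper is organized as follows. Section \ref{sec:review} recalls the analytic tools. Section \ref{sec:group} constructs the Lie group structures. Section \ref{sec:slice} proves the slice theorem, and Section \ref{sec:strat} derives the stratification. Section \ref{sec:counter} gives the non-transitive examples. The appendix contains two lemmas on tame families of inverses.

\section{Review on ILH and tame geometry}\label{sec:review}

\subsection{ILH Lie groups}

Put $d=n+5$. An \textbf{ILH chain} is a sequence of Hilbert spaces $\EE^k$, $k\geq d$, with continuous dense inclusions $\EE^{k+1}\subset\EE^k$. Their intersection $\EE$ carries the inverse limit topology. The main example is given by the Sobolev spaces $H^k$ of sections of a vector bundle over $M$. The following notion is due to Omori \cite[Ch.~III]{Om}.

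\begin{definition}\label{def:ILH}
A topological group is a \textbf{strong ILH Lie group} if there are open neighbourhoods $U'\subset U$ of $0$ in $\EE^d$ and a homeomorphism $\Xi$ from $U\cap\EE$ onto an open neighbourhood of $1=\Xi(0)$ with the following properties. The set $\Xi(U'\cap\EE)$ is symmetric, its square lies in $\Xi(U\cap\EE)$, and, for $k\geq d$, $l\geq0$ and $U'_k=U'\cap\EE^k$:
\begin{enumerate}
\item[a)] the product $\eta$, read in the chart $\Xi$, extends to a $C^l$ map $U'_{k+l}\times U'_k\to\EE^k$;
\item[b)] for $x'\in U'_k$, the map $\eta(\cdot,x'):U'_k\to\EE^k$ is $C^\infty$;
\item[c)] its differential $(y,x,x')\mapsto d_1\eta(x,x')y$ is a $C^l$ map $\EE^{k+l}\times U'_{k+l}\times U'_k\to\EE^k$;
\item[d)] the inversion $\iota$ extends to a $C^l$ map $U'_{k+l}\to\EE^k$;
\item[e)] each conjugation extends to a $C^\infty$ map $U''\cap\EE^k\to\EE^k$, for a neighbourhood $U''$ of $0$ in $\EE^d$ independent of $k$.
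\end{enumerate}
\end{definition}

A \textbf{complemented subchain} is the image of a projection that is bounded on every $\EE^k$. A \textbf{strong ILH Lie subgroup} is a subgroup, with its own topology, for which the restriction of $\Xi$ to a complemented subchain is a chart as above. A \textbf{strong ILH submanifold} is given, in a chart, by the intersection of a complemented subchain with a set that is open in some $\EE^k$.

Let $\Diff^k$ be the group of $H^k$ diffeomorphisms of $M$. We will use these standard facts \cite{Eb,Om,IKT}.

\begin{proposition}\label{prop:sob}
Let $k\geq d$ and $l\geq0$.
\begin{enumerate}
\item[a)] For a smooth map $P$ on an open subset of $M\times\R^N$, the pointwise operator $f\mapsto P(\cdot,f)$ is $C^\infty$ from its open domain in $H^k$ to $H^k$.
\item[b)] The composition $(f,\phi)\mapsto f\circ\phi$ is a $C^l$ map $H^{k+l}\times\Diff^k\to H^k$.
\item[c)] The inversion is a $C^l$ map $\Diff^{k+l}\to\Diff^k$.
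\end{enumerate}
\end{proposition}

\subsection{Tame maps}

We follow Hamilton \cite{Ham}. A continuous map $f$ is \textbf{tame} if it locally satisfies $\|f(x)\|_k\leq C_k(1+\|x\|_{k+j})$ for some $j$ and all large $k$. It is \textbf{smooth tame} if it is smooth and all its derivatives are tame. Spaces of sections and their complemented subchains are tame spaces. Nonlinear differential operators, composition and inversion of diffeomorphisms are smooth tame, and so are smooth maps with finite-dimensional source or target \cite[II.2]{Ham}.

\begin{theorem}[{\cite[III.1.1.1]{Ham}}]\label{thm:NM}
Let $\Phi$ be a smooth tame map between open subsets of tame spaces. If its differentials are bijective and their inverses form a smooth tame family, then $\Phi$ is locally invertible, with smooth tame local inverses.
\end{theorem}

\begin{theorem}[{\cite[II.3.3.3]{Ham}}]\label{thm:ell}
Let $\Delta_w$ be linear differential operators on a vector bundle over $M$, of fixed order, whose coefficients are smooth tame functions of $w$. Let $\pr_N$ be a continuous projection onto a finite-dimensional space $N$ of sections. Assume that $\Delta_0$ is elliptic and that
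\[
(e,\nu)\mapsto(\Delta_we+\nu,\pr_Ne),\qquad\nu\in N,
\]
is bijective for $w=0$. Then it is bijective for $w$ near $0$, with a smooth tame family of inverses.
\end{theorem}

\section{The automorphism group of a Courant algebroid}\label{sec:group}

\subsection{Courant algebroids, automorphisms and derivations}

A \textbf{Courant algebroid} is a vector bundle $E\to M$ with a nondegenerate symmetric pairing, a bilinear bracket on $\Gamma(E)$ and a bundle map $\pi:E\to TM$ such that
\begin{itemize}
\item[(C1)] $[e,[e',e'']]=[[e,e'],e'']+[e',[e,e'']]$,
\item[(C2)] $\pi(e)\la e',e''\ra=\la[e,e'],e''\ra+\la e',[e,e'']\ra$,
\item[(C3)] $[e,e']+[e',e]=D\la e,e'\ra$,
\end{itemize}
where $Df=\pi^*df$ and $E^*$ is identified with $E$. It follows that $\pi$ preserves brackets, that $\pi\pi^*=0$ and $[Df,e]=0$, and that
\begin{equation}\label{eq:leibniz}
\begin{aligned}
[e,fe']&=f[e,e']+(\pi(e)f)e',\\
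[fe,e']&=f[e,e']-(\pi(e')f)e+\la e,e'\ra Df.
\end{aligned}
\end{equation}
We call $E$ \textbf{regular} if $\pi$ has constant rank, and \textbf{transitive} if $\pi$ is onto.

An \textbf{automorphism} is a vector bundle automorphism $F$, covering a diffeomorphism $\phi$, such that $F^*e=F^{-1}\circ e\circ\phi$ preserves the pairing, the bracket and the anchor. Let $\Gau(E)\subset\Aut(E)$ be the subgroup of those with $\phi=\mathrm{id}$.

A \textbf{derivation} is a linear operator $\delta$ on $\Gamma(E)$, together with a vector field $X_\delta$, such that $\delta(fe)=f\delta e+(X_\delta f)e$ and
\[
X_\delta\la e,e'\ra=\la\delta e,e'\ra+\la e,\delta e'\ra,\qquad\delta[e,e']=[\delta e,e']+[e,\delta e'].
\]
Derivations form a Lie algebra $\Der(E)$. It contains the space $\inn$ of \textbf{inner derivations} $\ad_e=[e,\cdot]$, and the space
\[
\fz=\{\delta\in\Der(E)\mid X_\delta=0\}\subset\Gamma(\End E).
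\]
Both are invariant under the action $\delta^F=F^*\circ\delta\circ(F^*)^{-1}$ of $\Aut(E)$.

The \textbf{velocity} of a smooth path $F_t$ of automorphisms is the family of derivations $\delta_t=(F_t^*)^{-1}\circ\frac{d}{dt}F_t^*$. Conversely, a smooth family $\delta_t$ is the velocity of a unique path with $F_0=1$, called its \textbf{flow}. To construct it, choose a connection on $E$ and write $\delta_t=\nabla_{X_t}+b_t$ with $b_t\in\Gamma(\End E)$. Then $F_t$ covers the flow $\phi_t$ of $X_t$, and for $e\in E_m$ it solves
\begin{equation}\label{eq:ode}
\frac{\nabla}{dt}(F_te)=-b_t(F_te)\qquad\text{along }t\mapsto\phi_t(m).
\end{equation}
It preserves the bracket because $F_t^*[(F_t^*)^{-1}e,(F_t^*)^{-1}e']$ has zero derivative, and likewise for the pairing.

\subsection{Logarithms and lifts}

The first lemma adapts the classical fact that the logarithm of an algebra automorphism close to the identity is a derivation. Fix an auxiliary Euclidean metric on $E$, and let $|\cdot|$ be the pointwise operator norm.

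\begin{lemma}\label{lem:log}
Let $E$ be any Courant algebroid. If $z\in\fz$, then $e^z\in\Gau(E)$. If $F\in\Gau(E)$ and $|F-1|<1/2$ everywhere, then $\log F\in\fz$.
\end{lemma}

\begin{proof}
The first claim holds because $e^{-tz}$ is the flow of $z$. For the second, define $z=\log F$ by the power series, so that $|z|<1$. By \eqref{eq:leibniz}, the bracket is a section $\beta$ of $\Hom(J^1E\otimes J^1E,E)$. An endomorphism $T$ of $E$ acts on $J^1E$ by $j^1e\mapsto j^1(Te)$, and $T\mapsto J^1T$ is a continuous algebra homomorphism. On the outer terms of
\[
0\to T^*M\otimes E\to J^1E\to E\to0,
\]
$J^1z$ acts as $1\otimes z$ and $z$. Hence it has the same eigenvalues as $z$ at each point. The endomorphism of $\Hom(J^1E\otimes J^1E,E)$ given by
\[
\hat z\beta'=z\circ\beta'-\beta'\circ(J^1z\otimes1+1\otimes J^1z)
\]
therefore has eigenvalues of modulus less than $3$. Since $F=e^z$ preserves the bracket, $(e^{\hat z}-1)\beta=0$. The entire function $(e^\zeta-1)/\zeta$ has no zero in $|\zeta|<3$, so $\hat z\beta=0$. This says that $z$ is a derivation of the bracket. The same argument, without jets, applies to the pairing.
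\end{proof}

We now treat two cases at once:
\begin{equation}\label{eq:cases}
E\text{ is arbitrary and }\cD=0,\qquad\text{or}\qquad E\text{ is regular and }\cD=\pi(E).
\end{equation}
In both, $\cD\subset TM$ is an involutive subbundle preserved by $\Aut(E)$. Choose a bundle map $\lambda:\cD\to E$ with $\pi\lambda=\mathrm{id}$. The derivations with $X_\delta\in\Gamma(\cD)$ form a Lie algebra $\Der_\cD(E)$, which we identify with $\Gamma(\cD)\oplus\fz$ by $(u,z)\mapsto\ad_{\lambda u}+z$.

Choose also a connection on $TM$ preserving $\cD$. Geodesics that start tangent to $\cD$ remain so. For $C^1$-small $u\in\Gamma(\cD)$, let $\xi(u)$ be the diffeomorphism $m\mapsto\exp_mu(m)$.

\begin{lemma}\label{lem:lift}
To each $C^1$-small $u\in\Gamma(\cD)$ one can attach $\sigma(u)\in\Aut(E)$ covering $\xi(u)$, with $\sigma(0)=1$, so that:
\begin{enumerate}
\item[a)] the restriction of $\sigma(u)$ to $E_m$ is a smooth function of the jet $j^1_mu$;
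\item[b)] the velocity of $s\mapsto\sigma(su)$ is inner, and equals $\ad_{\lambda u}$ at $s=0$;
\item[c)] if $F\in\Aut(E)$ preserves $\lambda$ and covers a map $\psi$ preserving the connection, then $F^{-1}\sigma(u)F=\sigma(\psi^*u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\phi_t=\xi(tu)$ and $X_t=\dot\phi_t\circ\phi_t^{-1}\in\Gamma(\cD)$ for $0\leq t\leq1$. Let $F_t$ be the flow of $\ad_{\lambda X_t}$, and set $\sigma(u)=F_1$. Rescaling time gives $\sigma(su)=F_s$, which proves b). Property c) holds because the construction is natural.

For a), note that $j^1_m\phi_t$ and $j^1_m\dot\phi_t$ are smooth functions of $(t,j^1_mu)$, and that $d_m\phi_t$ is invertible. By the chain rule, the $1$-jet of $X_t$ at $\phi_t(m)$ is a smooth function of $(t,j^1_mu)$. By \eqref{eq:leibniz}, the value of $b_t=\ad_{\lambda X_t}-\nabla_{X_t}$ at $\phi_t(m)$ depends only on this jet, and linearly. Thus \eqref{eq:ode} is a linear ordinary differential equation along the geodesic $\exp_m(tu(m))$, with coefficients that are smooth in $(t,j^1_mu)$. Its solution at time $1$ depends smoothly on $j^1_mu$.
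\end{proof}

\subsection{The ILH Lie group structure}

Let $\fz^k$ be the closure of $\fz$ in $H^k(\End E)$. Since $\fz$ is defined by linear differential equations of order one, $\bigcap_k\fz^k=\fz$. We get an ILH chain
\[
\EE^k=H^{k+1}(\cD)\oplus\fz^k,\qquad\EE=\Der_\cD(E).
\]
For $x=(u,z)\in\EE$ small in $\EE^d$, define
\begin{equation}\label{eq:chart}
\Xi(x)=\sigma(u)\,e^{-z}\in\Aut(E).
\end{equation}
The path $\Xi(tx)$ has initial velocity $x$.

\begin{theorem}\label{thm:ILH}
In both cases of \eqref{eq:cases}, $\Xi$ is a chart for a strong ILH Lie group structure on $\Aut(E)$, with Lie algebra $\Der_\cD(E)$. This structure does not depend on $\lambda$ or on the connection. It induces the $C^\infty$ topology on $\Gau(E)$, and on all of $\Aut(E)$ when $\cD=TM$.
\end{theorem}

As for vector fields, the Lie bracket is the commutator up to sign.

\begin{proof}
Suppose that $F\in\Aut(E)$ is close to $1$ and covers $\xi(u)$ for a small $u\in\Gamma(\cD)$. By Lemma \ref{lem:log},
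\begin{equation}\label{eq:inverse}
F=\Xi(u,z),\qquad z=-\log\bigl(\sigma(u)^{-1}F\bigr)\in\fz.
\end{equation}
Hence, for a small ball $U\subset\EE^d$, the map $\Xi$ is a homeomorphism from $U\cap\EE$ onto its image with the $C^\infty$ topology. This image contains a $C^\infty$ neighbourhood of $1$ in $\Gau(E)$. It is open in $\Aut(E)$ if $\cD=TM$.

We compute the group operations in the chart. Regard all vector bundles as subbundles of trivial ones, so that sections can be composed with diffeomorphisms. Put $Jx=(j^1u,z)$; the map $J$ is bounded from $\EE^k$ to $H^k$. By Lemma \ref{lem:lift}, the value of $\Xi(x)$ over $m$ is a smooth function of $Jx(m)$. Below, $P_1,\dots,P_5$ denote pointwise operators as in Proposition \ref{prop:sob}~a).

Let $x=(u,z)$ and $x'=(u',z')$ be small, and put $\phi=\xi(u)$ and $\phi'=\xi(u')$. The point $\phi\phi'(m)$ is joined to $m$ by a short path tangent to $\cD$. Since $\exp_m$ maps a small ball in $\cD_m$ onto a neighbourhood of $m$ in its plaque, $\phi\phi'=\xi(u'')$ with $u''\in\Gamma(\cD)$. The value $u''(m)$ is a smooth function of $u'(m)$ and $u(\phi'(m))$. By the chain rule, $j^1_mu''$ is a smooth function of $Jx'(m)$ and $Jx(\phi'(m))$. Now \eqref{eq:inverse} gives $\Xi(x)\Xi(x')=\Xi(\eta(x,x'))$, with
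\begin{equation}\label{eq:eta}
\eta(x,x')=\bigl(P_1(u\circ\phi',u'),\ P_2(Jx\circ\phi',Jx')\bigr).
\end{equation}
In the same way, for a fixed $F\in\Aut(E)$ covering $\psi$,
\begin{equation}\label{eq:iota}
\begin{aligned}
\Xi(x)^{-1}&=\Xi\bigl(\tilde u,\ P_3(Jx\circ\phi^{-1},\tilde u)\bigr),\qquad\tilde u(m)=\exp_m^{-1}\phi^{-1}(m),\\
F^{-1}\Xi(x)F&=\Xi\bigl(P_4(u\circ\psi),\ P_5(Jx\circ\psi)\bigr).
\end{aligned}
\end{equation}

Apply Proposition \ref{prop:sob} in $H^{k+1}$ to the first components and in $H^k$ to the second ones. This gives conditions a), d) and e) of Definition \ref{def:ILH}. The extended maps take values in $\EE^k$, because they do so on the dense set of smooth elements. For fixed $x'\in\EE^k$, the map $x\mapsto(u\circ\phi',Jx\circ\phi')$ is bounded and linear from $\EE^k$ to $H^{k+1}\oplus H^k$, which gives b). For $y=(\dot u,\dot z)$,
\[
d_1\eta(x,x')y=\bigl(\partial_1P_1(u\circ\phi',u')\,(\dot u\circ\phi'),\ \partial_1P_2(Jx\circ\phi',Jx')\,(Jy\circ\phi')\bigr).
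\]
This has the same form as \eqref{eq:eta}, which gives c). A symmetric neighbourhood $U'$ is obtained by intersecting a small ball of $\EE^d$ with its preimage under $\iota$.

Since the local product, inversion and conjugations are continuous, the images under $\Xi$ of the neighbourhoods of $0$ in $\EE$ form a basis at $1$ for a group topology. The claims about the topology follow from the first paragraph. Finally, by \eqref{eq:inverse}, the transition between two choices of chart has the form $(P_4(u),P_5(Jx))$, so it is smooth on every $\EE^k$.
\end{proof}

\subsection{The transitive case and exact automorphisms}

From now until Section \ref{sec:counter}, $E$ is transitive and $\cD=TM$, so that $\EE=\Der(E)$. The quotient $\cA=E/\pi^*T^*M$ is a transitive Lie algebroid, and $\cA^*=\ker\pi$. Let $(\Omega^\bullet(\cA),d_\cA)$ be its de Rham complex. The next lemma is a low-degree case of the relation between $E$ and $\cA$ studied in \cite{SX,GG}.

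\begin{lemma}\label{lem:hodge}
The map $z\mapsto\la z\cdot,\cdot\ra$ identifies $\fz$ with the closed forms in $\Omega^2(\cA)$, and $\fb=\fz\cap\inn$ with the exact ones. Consequently $\fz$ and $\fb$ are complemented subchains of $\Gamma(\End E)$, and
\[
\Der(E)=\inn\oplus\cH,\qquad\inn=\Gamma(TM)\oplus\fb,
\]
for a finite-dimensional space $\cH\subset\fz$.
\end{lemma}

\begin{proof}
Applying $z\in\fz$ to the first identity in \eqref{eq:leibniz} gives $\pi z=0$. Skew endomorphisms $z$ with $\pi z=0$ correspond to forms $\omega=\la z\cdot,\cdot\ra\in\Omega^2(\cA)$. For such $z$, (C2) and (C3) give
\begin{align*}
\la[a,zb],c\ra&=\pi(a)\omega(b,c)-\omega(b,[a,c]),\\
\la[za,b],c\ra&=\pi(c)\omega(a,b)-\pi(b)\omega(a,c)+\omega(a,[b,c]).
\end{align*}
Hence $\la z[a,b]-[za,b]-[a,zb],c\ra=-d_\cA\omega(a,b,c)$, which proves the first claim. An inner derivation $\ad_e$ lies in $\fz$ exactly when $e\in\Gamma(\ker\pi)=\Omega^1(\cA)$. The same axioms then give $\la[e,a],b\ra=-d_\cA e(a,b)$, which proves the second.

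The symbol of $d_\cA$ at a covector $\alpha\neq0$ is the exterior product with $\pi^*\alpha\neq0$. The complex is therefore elliptic, and the rest follows from Hodge theory, with $\cH$ the space of harmonic $2$-forms.
\end{proof}

Call a smooth path of automorphisms \textbf{exact} if its velocity is inner at all times. Since $\inn$ is invariant, pointwise products, inverses and conjugates of exact paths are exact. The endpoints of the exact paths starting at $1$ thus form a normal subgroup $\Aut^e(E)$, the group of \textbf{exact automorphisms}.

\begin{lemma}\label{lem:exact}
For a smooth path $x_t\in\EE$ lying in a sufficiently small ball of $\EE^d$, the path $\Xi(x_t)$ is exact if and only if $\dot x_t\in\inn$ for all $t$.
\end{lemma}

\begin{proof}
Write $x_t=(u_t,z_t)$ and $R=R_{s,t}=\sigma(su_t)^*$. Define derivations $\alpha$ and $\gamma$ by $\partial_sR=R\alpha$ and $\partial_tR=R\gamma$. Equality of the mixed derivatives gives
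\[
\partial_s(R\gamma R^{-1})=R(\partial_t\alpha)R^{-1}.
\]
By Lemma \ref{lem:lift}, $\alpha$ is inner and $\gamma=0$ at $s=0$. As $\inn$ is closed and invariant, $\gamma$ is inner. So the path $\sigma(u_t)$ is always exact, and $\Xi(x_t)$ is exact if and only if $e^{-z_t}$ is.

The velocity of $e^{-z_t}$ is $T_{z_t}\dot z_t$, where
\[
T_zy=\int_0^1e^{-sz}\,y\,e^{sz}\,ds.
\]
The operator $T_z$ preserves $\fz$ and $\fb$. On the finite-dimensional quotient $\fz/\fb\cong\cH$ it tends to the identity as $z\to0$ uniformly. For small $z_t$, therefore, $T_{z_t}\dot z_t\in\fb$ if and only if $\dot z_t\in\fb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:group}]
The ILH structure on $\Aut(E)$ is given by Theorem \ref{thm:ILH}. By Lemma \ref{lem:hodge}, $\EE$ is a tame space. The maps \eqref{eq:eta} and \eqref{eq:iota} are built from differential operators, composition and inversion, so they are smooth tame. Hence $\Aut(E)$ is a tame Lie group. The action on sections is smooth tame because $\Xi(x)^*e$ is a pointwise function of $Jx$ and $e\circ\xi(u)$.

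Let $x,x'\in\inn$ be small. By Lemma \ref{lem:exact}, the paths $\Xi(tx)$ and $\Xi(tx')$ are exact, and hence so is their product. By the same lemma, $\eta(x,x')\in\inn$. Likewise, the local inversion and conjugations preserve $\inn$. So the restriction of $\Xi$ to the complemented subchain $\inn$ is a strong ILH and tame chart for the subgroup generated by its image. That subgroup lies in $\Aut^e(E)$. Conversely, an exact path splits into finitely many short pieces $F_tF_{t_i}^{-1}$, and each lies in $\Xi(\inn)$ by Lemma \ref{lem:exact}. The subgroup is thus $\Aut^e(E)$.
\end{proof}

We do not assert that $\Aut^e(E)$ is closed in $\Aut(E)$. The next two sections concern the full group.

\section{A slice theorem for generalized metrics}\label{sec:slice}

\subsection{Generalized metrics and the local normal form}

The kernel $\cG=\ker\pi/\pi^*T^*M$ of the anchor of $\cA$ is a bundle of quadratic Lie algebras. A splitting $\bar s:TM\to\cA$ defines a connection on $\cG$ and a $\cG$-valued curvature form:
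\[
\nabla_Xr=[\bar sX,r],\qquad R(X,Y)=[\bar sX,\bar sY]-\bar s[X,Y].
\]
The connection preserves the bracket and the pairing, so $\cG$ is locally trivial. Let $\fg$ be its fibre and $\Aut(\fg)$ the group of orthogonal Lie algebra automorphisms of $\fg$.

\begin{definition}
A \textbf{generalized metric} is a positive definite subbundle $V\subset E$ such that $V^\perp$ is negative definite. An \textbf{admissible metric} is a positive definite subbundle that $\pi$ maps isomorphically onto $TM$.
\end{definition}

The first notion is that of \cite{RT}, and the second comes from \cite{GF,BH}. In this section and the next, $\GM$ denotes \emph{either the space of generalized metrics or, if $\Aut(\fg)$ is compact, the space of admissible metrics}. The compactness holds when $\fg$ is definite, and also when $\fg$ is compact semisimple with a pairing of any signature. The action is $F^*V=F^{-1}(V)$.

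Every $V\in\GM$ satisfies $\pi(V)=TM$. Indeed, for a generalized metric, if $\alpha$ annihilates $\pi(V)$, then $\pi^*\alpha$ is an isotropic vector in $V^\perp$, so $\alpha=0$. Let $s_V:TM\to V$ be the right inverse of $\pi$ whose image is orthogonal to $V\cap\ker\pi$. It defines a Riemannian metric $g_V=\la s_V\cdot,s_V\cdot\ra$, and a connection $\nabla^V$ and curvature $R^V$ as above.

The subbundle $s_V(TM)\oplus\pi^*T^*M$ is nondegenerate of signature $(n,n)$, and its orthogonal complement projects isometrically onto $\cG$. We obtain an isomorphism
\begin{equation}\label{eq:dissection}
E\cong TM\oplus T^*M\oplus\cG
\end{equation}
that depends naturally and continuously on $V$. If $F\in\Gau(E)$ maps $V'$ to $V$, then, in the corresponding decompositions, $F=1\oplus1\oplus\kappa$. Here $\kappa$ is an automorphism of $\cG$ carrying $(\nabla^{V'},R^{V'})$ to $(\nabla^V,R^V)$.

Every Riemannian metric $g$ and splitting $\bar s$ arise from some $V\in\GM$. To see this, lift $\bar s$ to $s':TM\to E$ and put
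\begin{equation}\label{eq:correct}
s=s'+\tfrac12\pi^*\bigl(g-\la s'\cdot,s'\cdot\ra\bigr).
\end{equation}
Then $\la s\cdot,s\cdot\ra=g$, so $s(TM)$ is admissible. Adding a maximal positive definite subbundle of $(s(TM)\oplus\pi^*T^*M)^\perp$ gives a generalized metric.

Given $V\in\GM$, let $\cT=\Gamma(\Hom(V,V^\perp))$, and let $V_w$ be the graph of $w\in\cT$. The map $w\mapsto V_w$ is a chart for $\GM$ around $V$, in which $\Isom(V)$ acts linearly. In such charts, $\Xi(x)^*V_w$ is a pointwise function of $Jx$ and $w\circ\xi(u)$, so the action is smooth tame.

\begin{lemma}\label{lem:connected}
For any subgroup $G\subset\Aut(E)$, the fixed set $\GM^G$ is empty or path-connected.
\end{lemma}

\begin{proof}
For generalized metrics, the chart at $V\in\GM^G$ identifies all of $\GM$ with the convex set of $w$ of pointwise operator norm less than $1$, and $G$ acts linearly. For admissible metrics $V_0,V_1\in\GM^G$, apply \eqref{eq:correct} to $s'=(1-t)s_{V_0}+ts_{V_1}$ and $g=(1-t)g_{V_0}+tg_{V_1}$.
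\end{proof}

\begin{proposition}\label{prop:proper}
If $V_j$ and $F_j^*V_j$ both converge in $\GM$, then $F_j$ has a convergent subsequence in $\Aut(E)$. In particular, $\Isom(V)$ is a compact Lie group acting smoothly on $E$.
\end{proposition}

\begin{proof}
The base maps $\phi_j$ are isometries between two convergent sequences of Riemannian metrics. As in the Riemannian theory \cite{Eb}, $d\phi_j$ and $d\phi_j^{-1}$ are bounded, and the transformation rule for Christoffel symbols bounds all higher derivatives. So we may assume that $\phi_j$ converges in $\Diff(M)$.

For a large fixed $i$ and all $j\geq i$, write $\phi_i^{-1}\phi_j=\xi(u_j)$. The automorphisms $Q_j=F_i\sigma(u_j)$ converge and cover $\phi_j$. Replacing $F_j$ by $Q_j^{-1}F_j$ and $V_j$ by $Q_j^*V_j$, we may assume that $F_j\in\Gau(E)$.

Put $V_j'=F_j^*V_j$. In the convergent decompositions \eqref{eq:dissection} we have $F_j=1\oplus1\oplus\kappa_j$. The $\kappa_j$ are uniformly bounded. For admissible metrics this follows from the compactness of $\Aut(\fg)$. For generalized metrics, $F_j$ is an isometry between the convergent Euclidean metrics obtained by reversing the sign of the pairing on $(V_j')^\perp$ and on $V_j^\perp$.

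Write $\nabla^{V_j}=\nabla+a_j$ and $\nabla^{V_j'}=\nabla+a_j'$ for a fixed connection $\nabla$. Then $a_j$ and $a_j'$ converge, and
\[
\nabla\kappa_j=\kappa_ja_j'-a_j\kappa_j.
\]
By induction, $\kappa_j$ is bounded in every $C^k$ norm. A subsequence of $F_j$ therefore converges. Its limit preserves the pairing, the bracket and the anchor, so it is an automorphism.

Finally, a compact group acting effectively by diffeomorphisms on a connected manifold, here $E$, is a Lie group and acts smoothly \cite[\S\S5.1--5.2]{MZ}.
\end{proof}

\begin{remark}
For admissible metrics some hypothesis on $\fg$ is needed. On the untwisted algebroid $TM+\R^{1,1}+T^*M$, the noncompact group $\mathrm O(1,1)$ acts by automorphisms and fixes the graph of every Riemannian metric.
\end{remark}

Fix $V\in\GM$ and put $K=\Isom(V)$. Build the chart $\Xi$ from $\lambda=s_V$ and the Levi-Civita connection of $g_V$. By Lemma \ref{lem:lift}~c),
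\begin{equation}\label{eq:equiv}
\Xi(x^F)=F^{-1}\Xi(x)F\qquad\text{for }F\in K.
\end{equation}
By averaging, we choose all bundle metrics and Sobolev norms to be $K$-invariant. We will prove the following precise form of the slice theorem.

\begin{theorem}\label{thm:normal}
There are a closed subspace $\fm\subset\Der(E)$ and a complemented subchain $W\subset\cT$, both $K$-invariant, and open Sobolev balls $\fm_0\subset\fm$ and $W_0\subset W$ centred at $0$, such that:
\begin{enumerate}
\item[i)] the map $\Psi(x,w)=\Xi(x)^*V_w$ is a $K$-equivariant tame diffeomorphism from $\fm_0\times W_0$ onto an open neighbourhood of $V$;
\item[ii)] if $F\in\Aut(E)$ and $F^*V_w=V_{w'}$ with $w,w'\in W_0$, then $F\in K$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the slice theorem}

\begin{proof}[Proof of Theorem \ref{thm:normal}]
We proceed in three steps.

\smallskip\noindent\emph{First step: the linearized action.}
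Let $\pr_\pm$ be the projections of $E$ onto $V$ and $V^\perp$, and write $e_\pm=\pr_\pm e$. In the graph chart, the infinitesimal action of $\delta\in\Der(E)$ at $V_w$ is
\[
\bA_w\delta=(\pr_--\,w\pr_+)\circ\delta\circ(1+w)\in\cT.
\]
The kernel $\fk$ of $\bA_0$ consists of the derivations whose flow preserves $V$. It is therefore the Lie algebra of $K$.

Put $\bB_we=\bA_w\ad_e$. This is a first-order operator $\Gamma(E)\to\cT$, whose coefficients are differential expressions in $w$, and $\bB_wD=0$. For a covector $\alpha\neq0$, let $\hat\alpha=\pi^*\alpha$. By \eqref{eq:leibniz}, the symbol of $\bB_0$ at $\alpha$ sends $e$ to the map
\[
V\ni v\longmapsto\la e,v\ra\hat\alpha_--\la\hat\alpha,v\ra e_-.
\]
We have $\hat\alpha_+\neq0$ because $\pi(V)=TM$, and then $\hat\alpha_-\neq0$ because $\hat\alpha$ is isotropic. Suppose that the symbol vanishes on $e$. Taking $v=\hat\alpha_+$ gives $e_-=c\hat\alpha_-$ for some $c\in\R$. Then $\la e-c\hat\alpha,v\ra=0$ for all $v\in V$, so $e=c\hat\alpha$. Hence
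\[
C^\infty(M)\xrightarrow{\ D\ }\Gamma(E)\xrightarrow{\ \bB_0\ }\cT
\]
is elliptic in the middle, and Lemma \ref{lem:A1} applies.

Let $C=\bB_0^*\cT$. By that lemma, $\bB_0$ is injective on $C$, and $C\oplus DC^\infty(M)$ has finite codimension in $\Gamma(E)$. With Lemma \ref{lem:hodge}, we find a finite-dimensional subspace $\fy\subset\Der(E)$ such that
\begin{equation}\label{eq:param}
C\oplus\fy\to\Der(E),\qquad(e,y)\mapsto\ad_e+y
\end{equation}
is a tame linear bijection. It follows that $Y=\bA_0\Der(E)\cap\ker\bB_0^*$ is finite-dimensional. Put $W=\ker\bB_0^*\cap Y^\perp$. We obtain $L^2$-orthogonal decompositions
\begin{equation}\label{eq:split}
\cT=\bB_0C\oplus Y\oplus W=\bA_0\Der(E)\oplus W.
\end{equation}
In particular, $W$ is a $K$-invariant complemented subchain.

\smallskip\noindent\emph{Second step: the local diffeomorphism.}
By averaging, choose a continuous $K$-equivariant projection $p:\Der(E)\to\fk$, and let $\fm=\ker p$. Near the origin of $\Der(E)\times W$, consider the smooth tame map
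\[
\Phi(x,w)=\bigl(\Xi(x)^*V_w,\ px\bigr)\in\cT\times\fk.
\]
Let $\mu_x\dot x$ be the velocity of $\Xi(x+t\dot x)$ at $t=0$. Let $\rho_{x,w}$ be the differential at $V_w$ of the action of $\Xi(x)$. Both $\mu_x$ and $\rho_{x,w}$ are smooth tame families of isomorphisms with smooth tame inverses, since they are differentials of a right translation and of the action. They equal the identity at the origin. We have
\[
d\Phi_{(x,w)}(\dot x,\dot w)=\bigl(\rho_{x,w}(\bA_w\mu_x\dot x+\dot w),\ p\dot x\bigr).
\]
It thus suffices to invert the family
\[
L_{x,w}(\delta,\dot w)=\bigl(\bA_w\delta+\dot w,\ p\mu_x^{-1}\delta\bigr).
\]
The map $L_{0,0}$ is bijective, by \eqref{eq:split} and $\ker\bA_0=\fk$. Using \eqref{eq:param}, regard $L_{x,w}$ as a map
\[
(C\oplus W)\oplus\fy\longrightarrow Y^\perp\oplus(Y\oplus\fk).
\]
Its infinite-dimensional block sends $(e,\dot w)$ to $\bB_we+\dot w$ modulo $Y$. Since $\ker\bB_0^*=W\oplus Y$, Lemma \ref{lem:A1} gives a smooth tame family of inverses for this block. By Lemma \ref{lem:A2}, $L_{x,w}$ has a smooth tame family of inverses near the origin.

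By Theorem \ref{thm:NM}, $\Phi$ is a tame diffeomorphism between neighbourhoods of the origin. Restricting it to $px=0$ proves i) for all sufficiently small balls. The equivariance follows from \eqref{eq:equiv}.

\smallskip\noindent\emph{Third step: shrinking the slice.}
Suppose that ii) fails for every ball $W_0$. There are then $w_j,w_j'\to0$ in $W$ and $F_j\notin K$ with $F_j^*V_{w_j}=V_{w_j'}$. By Proposition \ref{prop:proper}, we may assume that $F_j\to F$, and $F\in K$. Replacing $F_j$ by $F_jF^{-1}$ and $w_j'$ by $(F^{-1})^*w_j'$, we may assume that $F_j=\Xi(x_j)$ with $x_j\to0$.

The map $p\circ\Xi^{-1}:K\to\fk$ is a local diffeomorphism at $1$. So there are $k_j\to1$ in $K$ with $p\,\Xi^{-1}(k_j)=px_j$. Then
\[
\Phi(x_j,w_j)=(V_{w_j'},px_j)=\Phi\bigl(\Xi^{-1}(k_j),(k_j^{-1})^*w_j'\bigr).
\]
The injectivity of $\Phi$ gives $F_j=k_j\in K$ for large $j$, a contradiction.
\end{proof}

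\begin{proof}[Proof of Theorem \ref{thm:slice}]
Properness and the statement on $K$ are Proposition \ref{prop:proper}. Put $\cS=\{V_w\mid w\in W_0\}$. In the graph chart this is the intersection of $W$ with a Sobolev ball, so it is a strong ILH submanifold. Property a) is clear, and b) is Theorem \ref{thm:normal}~ii). By ii) again, the orbit of $V$ meets the open set $\Psi(\fm_0\times W_0)$ exactly in $\cU=\Psi(\fm_0\times\{0\})$. Setting $\chi(\Psi(x,0))=\Xi(x)$, property c) becomes Theorem \ref{thm:normal}~i).
\end{proof}

\section{The stratification of the moduli space}\label{sec:strat}

By a \textbf{stratification} we mean a countable partition into locally closed subsets, each a tame Fr\'echet manifold in the induced topology, such that the closure of a stratum is a union of strata. The model space may vary between the components of a stratum.

For $G\subset\Aut(E)$, let $\GM_G=\{V\mid\Isom(V)=G\}$, and let $\GR_{(G)}$ be its image in $\GR=\GM/\Aut(E)$. In the notation of Theorem \ref{thm:normal}, let $K_w$ be the stabilizer in $K$ of $w\in W_0$. By ii),
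\begin{equation}\label{eq:isom}
\Isom(\Psi(x,w))=\Xi(x)^{-1}K_w\,\Xi(x).
\end{equation}
Recall that a proper closed subgroup of a compact Lie group has smaller dimension, or the same dimension and fewer components.

\subsection{Metrics with a prescribed isometry group}

The next result gives the frontier condition. Its proof follows the induction used for the principal orbit theorem, and needs no description of the possible isometry groups. For related density results on Riemannian metrics, see \cite{Bou,Chi}.

\begin{proposition}\label{prop:dense}
If $\GM_G\neq\emptyset$, then $\GM_G$ is open and dense in $\GM^G$.
\end{proposition}

\begin{proof}
Let $V\in\GM^G$ and $K=\Isom(V)\supset G$. By equivariance, $\Psi$ maps $\fm_0^G\times W_0^G$ homeomorphically onto a neighbourhood of $V$ in $\GM^G$. For $x\in\fm_0^G$, the automorphism $\Xi(x)$ commutes with $G$, by \eqref{eq:equiv}. So, by \eqref{eq:isom}, $\GM_G$ corresponds to $\fm_0^G\times Z$, where
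\[
Z=\{w\in W_0^G\mid K_w=G\}.
\]
If $K=G$, then $Z=W_0^G$. This proves that $\GM_G$ is open.

Let $\cC$ be the closure of $\GM_G$ in $\GM^G$. By Lemma \ref{lem:connected}, it is enough to show that $\cC$ is open. If it is not, choose a non-interior point $V\in\cC$ for which $(\dim K,\#\pi_0(K))$ is lexicographically minimal. Then $K\neq G$. Near $V$, the set $\cC$ corresponds to $\fm_0^G\times\overline Z$, where $\overline Z$ is the closure of $Z$ in $W_0^G$. In particular, $Z$ is a non-empty subset of
\[
\Omega=W_0^G\setminus W^K.
\]
Thus $W^K$ is a proper closed subspace of $W^G$, and $\Omega$ is dense in $W_0^G$. For $w\in\Omega$, the group $K_w$ is a proper subgroup of $K$. By minimality, $\overline Z\cap\Omega$ is open in $\Omega$, and it is also closed and non-empty.

If $W^K$ has codimension at least two in $W^G$, then $\Omega$ is connected, so $\Omega\subset\overline Z$. If $W^G=W^K\oplus\R w_1$, then every point of $\Omega$ has stabilizer $K_{w_1}$, so $\Omega=Z$. In both cases $\overline Z=W_0^G$. Hence $V$ is an interior point of $\cC$, a contradiction.
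\end{proof}

\subsection{The strata}

\begin{proof}[Proof of Theorem \ref{thm:strat}]
The projection $\GM\to\GR$ is open, and the orbit relation is closed by Proposition \ref{prop:proper}. Hence $\GR$ is Hausdorff.

By Theorem \ref{thm:normal}, $w\mapsto[V_w]$ induces a homeomorphism from $W_0/K$ onto an open neighbourhood of $[V]$. The subgroup $K_w$ is conjugate to $K$ in $\Aut(E)$ only if it equals $K$. In this neighbourhood, therefore, $\GR_{(K)}$ is the closed subset $W_0^K$. Averaging over $K$ shows that $W^K$ is a complemented subchain, so this gives a tame chart.

Let $\Psi'$ be the normal form at another point $V'$ of the same orbit type. If $F^*V_{w_0}$ lies in the slice at $V'$, then the transition map near $w_0$ sends $w$ to the second component of $(\Psi')^{-1}(F^*V_w)$. This map is smooth tame. So $\GR_{(K)}$ is a locally closed tame Fr\'echet manifold.

A compact Lie group has countably many conjugacy classes of closed subgroups \cite[Cor.~1.7.27]{Pal}. Since $\GM$ is second countable, \eqref{eq:isom} shows that there are countably many strata.

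If $\GR_{(K)}$ meets the closure of $\GR_{(G)}$, then $G$ is conjugate to a subgroup of $K$, by \eqref{eq:isom}. Conversely, if $G\subset K$ are isometry groups, Proposition \ref{prop:dense} gives $\GM_K\subset\GM^G=\overline{\GM_G}$. Hence $\GR_{(K)}\subset\overline{\GR_{(G)}}$.
\end{proof}

\begin{corollary}
If $n\geq2$, the elements of $\GM$ with trivial isometry group form an open dense subset.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:dense}, it suffices to find one such element. Choose a Riemannian metric $g$ with no nontrivial isometries \cite[\S8]{Eb}, and a splitting $\bar s$ of $\cA$. Take local coordinates $y_1,\dots,y_n$ and a segment $\gamma$ of the $y_1$-axis.

Replace $\bar s$ by $\bar s+y_2\,r\,dy_1$, where $r\in\Gamma(\cG)$ is supported in the chart. Along $\gamma$ the connection is unchanged, while $R(\partial_1,\partial_2)$ changes by $-r$. We can thus arrange that the values of $R(\partial_1,\partial_2)$ along $\gamma$, transported along $\gamma$ to one point, span the fibre of $\cG$.

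Take $V\in\GM$ inducing $g$ and this splitting. An isometry of $V$ covers the identity, so it equals $1\oplus1\oplus\kappa$ with $\kappa$ parallel and $\kappa R=R$. Hence $\kappa=1$.
\end{proof}

\begin{remark}
We add two comments on the comparison with \cite[Thm.~1.2]{RT}. First, the charts of our strata are open subsets of ILH spaces, and their transition maps are smooth tame. We do not claim that these maps are smooth on Sobolev completions without loss of derivatives.

Second, $V\mapsto g_V$ maps $\GR$ continuously onto the moduli space of Riemannian metrics, but the preimage of a stratum need not be a union of strata. On the untwisted $TS^3+T^*S^3$, the isometry group of a pair $(g,\omega)$, with $\omega$ a $2$-form, is isomorphic to $\{\phi\in\Isom(g)\mid\phi^*d\omega=d\omega\}$. It is trivial for generic $g$, and also for round $g$ and generic $\omega$. The last clause of that theorem, read literally, therefore has no counterpart here.
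\end{remark}

\section{Non-transitive Courant algebroids}\label{sec:counter}

Let $M=(\R/2\pi\mathbb Z)^{r+1}$, with coordinates $y_1,\dots,y_{r+1}$. Put
\[
\beta=\sum_{i\geq1}2^{-i!},\qquad q_j=2^{j!},\qquad p_j=q_j\sum_{i\leq j}2^{-i!},\qquad\epsilon_j=q_j\beta-p_j.
\]
Then $p_j$ is an integer, $0<p_j<q_j$ and $0<\epsilon_j<2q_j^{-j}$. The Liouville number $\beta$ is transcendental, so the constant vector field $v=(1,\beta,\dots,\beta^r)$ has dense orbits. Set
\[
\theta_j(y)=q_jy_2-p_jy_1,\qquad a=\sum_{j\geq1}\epsilon_j\cos\theta_j\in C^\infty(M).
\]
Note that $v(\sin\theta_j)=\epsilon_j\cos\theta_j$.

For a Lie algebroid $\cB$, the double $\cB\oplus\cB^*$ is a Courant algebroid \cite{LWX}, with the natural pairing and the bracket
\[
[b+\alpha,b'+\alpha']=[b,b']+\mathcal L_b\alpha'-\iota_{b'}d_\cB\alpha.
\]
Automorphisms of $\cB$ induce automorphisms of the double.

\subsection{An automorphism group that is not locally connected}

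Let $\cB$ be the Lie algebroid with global frame $X,Y$, anchor $X\mapsto v$, $Y\mapsto0$, and bracket $[X,Y]=aY$. Let $E$ be its double, with frame $X,Y,X^*,Y^*$. The anchor of $E$ has constant corank $r$. Its kernel is spanned by $Y,Y^*,X^*$, and $\pi^*T^*M$ is spanned by $X^*$. The bracket of two sections of $\ker\pi$ is a multiple of $X^*$.

\begin{proof}[Proof of Theorem \ref{thm:counter}~a)]
Let $F$ be an automorphism close to $1$. It covers $\phi(y)=y+\psi(y)$, with $\psi:M\to\R^{r+1}$ small. Since $\phi$ preserves the line field $\R v$, the class of $\psi$ in $\R^{r+1}/\R v$ is constant along the orbits of $v$, hence constant. So
\[
\phi(y)=y+s+f(y)v,\qquad s\in\R^{r+1},\quad f\in C^\infty(M).
\]
The number $\ell(F)=\psi_2-\beta\psi_1=s_2-\beta s_1$ is a continuous function of $F$ near $1$.

The map $F^*$ preserves the two isotropic lines of $\ker\pi/\R X^*$. Hence $F^*Y\equiv e^hY$ modulo $X^*$, for some $h\in C^\infty(M)$. Also $F^*X\equiv(1+vf)^{-1}X$ modulo $\ker\pi$. Reading $F^*[X,Y]=[F^*X,F^*Y]$ modulo $X^*$ gives
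\[
(1+vf)\,a\circ\phi=a+vh.
\]
On the other hand,
\[
(1+vf)\,a\circ\phi=a(\cdot+s)+v\Bigl(\int_0^{f(\cdot)}a(\cdot+s+tv)\,dt\Bigr).
\]
Thus $a(\cdot+s)-a=vh'$ for a smooth function $h'$. The Fourier coefficient of $e^{i\theta_j}$ in $h'$ is $(e^{i\theta_j(s)}-1)/2i$, and it must tend to $0$. Since $\theta_j(s)=q_j\ell(F)+\epsilon_js_1$, we get
\[
\ell(F)\in\Sigma:=\{t\in\R\mid e^{iq_jt}\to1\}.
\]
The set $\Sigma$ is a subgroup of $\R$ that does not contain $2\pi/3$, so it has empty interior. Therefore $\ell$ vanishes on every small connected set containing $1$.

It remains to find automorphisms $F_l\to1$ with $\ell(F_l)\neq0$. Let $\tau_l$ be the translation of $y_2$ by $2\pi/q_l$. Since $q_l$ divides $q_j$ for $j\geq l$, we have $a\circ\tau_l-a=vh_l$, where
\[
h_l=\sum_{j<l}\bigl(\sin(\theta_j+2\pi q_j/q_l)-\sin\theta_j\bigr).
\]
The formulas $F_l^*X=X$ and $F_l^*Y=e^{h_l}Y$ then define an automorphism of $\cB$, and hence of $E$, covering $\tau_l$. For each $k$,
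\[
\|h_l\|_{C^k}\leq C_k\,l\,\frac{q_{l-1}^{k+1}}{q_l}=C_k\,l\,q_{l-1}^{k+1-l}\longrightarrow0.
\]
So $F_l\to1$, while $\ell(F_l)=2\pi/q_l\neq0$. No small neighbourhood of $1$ is connected.
\end{proof}

\subsection{A moduli space that is not Hausdorff}

Let $E'$ be the double of the Lie algebroid $\R v\subset TM$, with frame $X,X^*$. Its generalized metrics are the lines spanned by $X+h^2X^*$, with $h$ a positive function. An automorphism preserves both isotropic lines, so the automorphisms are the natural lifts of the diffeomorphisms $\phi$ with $d\phi(v)=cv$ for some function $c$. They act by $h\mapsto|c|\,h\circ\phi$.

\begin{proof}[Proof of Theorem \ref{thm:counter}~b)]
Let $\mathcal O$ be the orbit of $h=1$. A lift of $\phi$ to $\R^{r+1}$ is the sum of a linear map and a periodic one. The first component of $d\phi(v)=cv$ then shows that $c$ is a constant plus a function $vf$. The same holds for every element of $\mathcal O$. For small $t\neq0$, the function $1+ta$ is not of this form, since the Fourier coefficient of $e^{i\theta_j}$ in $f$ would have modulus $|t|/2$ for all $j$.

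However, $1+ta$ is the limit of $1+vf_N$, where $f_N=t\sum_{j\leq N}\sin\theta_j$. The map $y\mapsto y+f_N(y)v$ has Jacobian $1+vf_N>0$ and is homotopic to the identity, so it is a diffeomorphism. Hence $1+vf_N\in\mathcal O$, and $1+ta\in\overline{\mathcal O}\setminus\mathcal O$.

The orbit $\mathcal O$ is not closed, so the moduli space is not Hausdorff. Letting $t\to0$ shows that $\mathcal O$ is not even locally closed at $h=1$. A slice with properties b) and c) of Theorem \ref{thm:slice} would make it locally closed.
\end{proof}

\appendix
\section{Tame families of inverses}

We prove the two lemmas used in Section \ref{sec:slice}. Adjoints are taken for $L^2$ inner products.

\begin{lemma}\label{lem:A1}
Let $D:\Gamma(E_0)\to\Gamma(E_1)$ and $\bB_w:\Gamma(E_1)\to\Gamma(E_2)$ be first-order differential operators, the coefficients of $\bB_w$ being smooth tame in $w$. Assume that $\bB_0D=0$ and that the symbol sequence is exact at $E_1$ for $w=0$. Put $C=\bB_0^*\Gamma(E_2)$. Then there are orthogonal decompositions into complemented subchains
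\[
\Gamma(E_1)=C\oplus D\Gamma(E_0)\oplus N,\qquad\Gamma(E_2)=\bB_0C\oplus\ker\bB_0^*,
\]
with $N$ finite-dimensional. For $w$ near $0$, the map
\[
C\oplus\ker\bB_0^*\to\Gamma(E_2),\qquad(e,t)\mapsto\bB_we+t
\]
is bijective, with a smooth tame family of inverses.
\end{lemma}

\begin{proof}
Put $\Delta_w=\bB_0^*\bB_w+DD^*$. The operator $\Delta_0$ is elliptic and self-adjoint. Let $N$ be its kernel and $\mathbb G$ its Green operator. The decompositions are given by the projections $\bB_0^*\bB_0\mathbb G$, $DD^*\mathbb G$ and $\bB_0\mathbb G\bB_0^*$, which are bounded on every $H^k$.

By Theorem \ref{thm:ell}, for $w$ near $0$ and $t'\in\Gamma(E_2)$, the system
\[
\bB_0^*\bB_we+DD^*e+\nu=\bB_0^*t',\qquad\pr_Ne=0
\]
has a unique solution $(e,\nu)\in\Gamma(E_1)\oplus N$, which is smooth tame in $(w,t')$. Splitting the first equation according to the decomposition of $\Gamma(E_1)$ gives $\nu=0$ and $DD^*e=0$. The system is therefore equivalent to $e\in C$ and $t'-\bB_we\in\ker\bB_0^*$.
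\end{proof}

\begin{lemma}\label{lem:A2}
Let
\[
L_q=\begin{pmatrix}a_q&b_q\\c_q&d_q\end{pmatrix}:\EE_1\oplus Y_1\to\EE_2\oplus Y_2
\]
be a smooth tame family of linear maps, with $Y_1$ and $Y_2$ finite-dimensional. If $a_q$ has a smooth tame family of inverses and $L_0$ is bijective, then $L_q$ has a smooth tame family of inverses near $q=0$.
\end{lemma}

\begin{proof}
The map $L_q$ is bijective if and only if $S_q=d_q-c_qa_q^{-1}b_q:Y_1\to Y_2$ is. This matrix is smooth in $q$ and invertible at $0$, hence near $0$. The solution of $L_q(e,y)=(e',y')$ is
\[
y=S_q^{-1}(y'-c_qa_q^{-1}e'),\qquad e=a_q^{-1}(e'-b_qy),
\]
which is smooth tame in $(q,e',y')$.
\end{proof}

\end{document}
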